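\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Msm}{\mathcal{M}^{\rm sm}}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\SUs}{\mathcal{SU}^{\rm s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Areg}{\mathcal{A}^{\rm reg}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Automorphisms of Higgs bundle moduli spaces]{A short proof of the classification of automorphisms of Higgs bundle moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baraglia's description of the complex analytic automorphisms of the moduli space of semi-stable trace-free Higgs bundles with fixed determinant, in every rank and degree and in genus at least $3$. The group is computed from its action on the Liouville $1$-form. Scalings and vertical flows act simply transitively on the orbit of this form, and its stabiliser is the automorphism group of the moduli space of semi-stable bundles. The proof uses no singular spectral curves and no Kodaira--Spencer maps.
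\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces of Higgs bundles on a compact Riemann surface $\Sigma$ go back to Hitchin \cite{hit1,hit2}. Each of them is a partial compactification of the cotangent bundle of a moduli space of vector bundles, and is also the total space of an integrable system with compact fibres. Both descriptions produce symmetries, and Baraglia \cite{bar} showed that together they produce all of them. The purpose of this paper is to give a simpler proof of his theorem.

Fix $n \ge 2$ and a line bundle $L_0$ of any degree on $\Sigma$, and let $g$ be the genus of $\Sigma$. We write $\M = \M_{n,L_0}$ for the moduli space of semi-stable trace-free Higgs bundles of rank $n$ and determinant $L_0$, and $\SU = \SU_{n,L_0}$ for the corresponding moduli space of semi-stable bundles. The smooth locus of $\M$ is $\Msm$ and the stable locus of $\SU$ is $\SUs$. Automorphisms are always complex analytic. For $\SU$ they are known explicitly.

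\begin{theorem}[Kouvidakis--Pantev \cite{kp}, Hwang--Ramanan \cite{hr}]\label{thmkp}
If $g \ge 3$, every automorphism of $\SU$ is a composition of maps $E \mapsto \sigma^*E \otimes L$ and $E \mapsto \sigma^*E^* \otimes L$, with $\sigma \in Aut(\Sigma)$ and $L$ a line bundle for which the determinant is again $L_0$.
\end{theorem}

Three subgroups of $Aut(\M)$ enter the classification.

\medskip
{\bf 1. Scalings.} The group $\CC^*$ acts by $m_t(E,\Phi) = (E,t\Phi)$.

\medskip
{\bf 2. Cotangent lifts.} The cotangent bundle $T^*\SUs$ is dense and open in $\M$. The lifts to $T^*\SUs$ of the maps in Theorem \ref{thmkp} send $(E,\Phi)$ to $(\sigma^*E \otimes L, \sigma^*\Phi)$ and to $(\sigma^*E^* \otimes L, -\sigma^*\Phi^{\rm t})$. These formulas make sense on all of $\M$, so they embed $Aut(\SU)$ in $Aut(\M)$.

\medskip
{\bf 3. Vertical flows.} Let $h : \M \to \A$ be the Hitchin map and $\Omega$ the holomorphic symplectic form on $\Msm$. A holomorphic $1$-form $\mu$ on $\A$ gives a vector field $X_\mu$ with $i_{X_\mu}\Omega = h^*\mu$. The time one flows $e^{X_\mu}$ form an abelian subgroup $Vert_0(\M) \subset Aut(\M)$ (Lemma \ref{lemflow}).

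\medskip
We prove the following, which is \cite[Theorem 1.2]{bar}.

\begin{theorem}[Baraglia]\label{thmmain}
If $g \ge 3$, then $Vert_0(\M)$ is normal in $Aut(\M)$ and
\begin{equation*}
Aut(\M) = \left( \CC^* \times Aut(\SU) \right) \ltimes Vert_0(\M).
\end{equation*}
\end{theorem}

Our proof is an orbit--stabiliser argument for the Liouville form $\theta$, which extends the tautological $1$-form of $T^*\SUs$. We show that every automorphism $\phi$ satisfies
\begin{equation*}
\phi^*\theta = c\,\theta + h^*\mu
\end{equation*}
for a constant $c \ne 0$ and a holomorphic $1$-form $\mu$ on $\A$. A unique scaling removes $c$ and a unique vertical flow removes $\mu$. What is left preserves $\theta$, and is therefore a cotangent lift.

The only earlier proof we know is that of \cite{bar}. Like ours, it passes through a description of the holomorphic vector fields on $\Msm$. We simplify it in three places.
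\begin{itemize}
\item To find the vector fields over the regular part of $\A$, Baraglia computes Kodaira--Spencer maps, proves that spectral curves are not hyperelliptic and applies the infinitesimal Torelli theorem. An argument of this kind appears earlier in Biswas--G\'omez \cite{bg}; see also \cite[\S 4]{dh} on the variation of spectral curves. We use a countability argument based on the classical theorems of Torelli and de Franchis.
\item To extend across the discriminant, he computes the Hamiltonian flows on smooth and on nodal spectral curves \cite[\S 3]{bar}. We restrict a $1$-form to a single cotangent space of $\SUs$.
\item To treat automorphisms commuting with $\CC^*$, he proves that $T\SUs$ has only scalar endomorphisms, using results of \cite{kp} on the discriminant and an extension of birational maps between fibres. Working with $\theta$ makes this step unnecessary.
\end{itemize}

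Several ideas are retained from \cite{bar}, although none of its results is assumed. Our Proposition \ref{propforms} is the global part of his Theorem 4.5, with a new proof. The computation of $H^0(S,\pi^*K)$ in Lemma \ref{lemcount} occurs in his Lemma 4.2. The use of the absence of weight one, of completeness along $\CC^*$-orbits, and of the limit $t \to 0$ comes from his Lemma 5.1, Proposition 4.7 and Theorem 5.5 respectively. That a map of a cotangent bundle preserving the tautological form is a cotangent lift is classical; see \cite{can}. The metric results of \cite{bar} are not considered here.

Section \ref{sechiggs} lists the standard facts that we use. Section \ref{secflows} constructs the vertical flows and computes their effect on $\theta$. In Section \ref{secforms} we determine the holomorphic $1$-forms on $\Msm$, and in Section \ref{secproof} we prove Theorem \ref{thmmain}. Section \ref{secsub}, which the proof does not depend on, describes the symplectic automorphisms and shows that Theorem \ref{thmkp} can be avoided as well.

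\section{Higgs bundles and the Hitchin fibration}\label{sechiggs}

\subsection{The moduli space and its Liouville form}

Put $r = (n^2-1)(g-1)$ and let $K$ be the canonical bundle of $\Sigma$. For the next two facts see \cite{hit1,hit2,nit,sim}; for normality in arbitrary degree see also \cite[Theorem C]{cfhm} and \cite[\S 4]{ac}.

\begin{itemize}
\item[(F1)] $\M$ is an irreducible normal quasi-projective variety of dimension $2r$. The locus $\Phi = 0$ is the closed subvariety $\SU$, in which $\SUs$ is smooth, open and dense. The Higgs bundles with stable underlying bundle form a dense Zariski open subset $T^*\SUs \subset \Msm$.
\item[(F2)] The tautological $1$-form of $T^*\SUs$ extends to a holomorphic $1$-form $\theta$ on $\Msm$, and $\Omega = d\theta$ is symplectic.
\end{itemize}

Let $p : T^*\SUs \to \SUs$ be the projection, so that $\theta_x = x \circ dp_x$ at a covector $x$. Let $\xi$ be the vector field generating the $\CC^*$-action. The identities
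\begin{equation}\label{equliouville}
m_t^*\theta = t\,\theta, \qquad i_\xi\, d\theta = \theta
\end{equation}
hold on any cotangent bundle, and hence on $\Msm$.

\subsection{Spectral curves}

The Hitchin map sends $(E,\Phi)$ to the coefficients of $\det(\lambda - \Phi) = \lambda^n + b_2\lambda^{n-2} + \dots + b_n$. It takes values in the $r$-dimensional vector space
\begin{equation*}
\A = \bigoplus_{j=2}^n H^0(\Sigma,K^j).
\end{equation*}
Another choice of invariant polynomials, or of the sign of $\Omega$, gives the same group $Vert_0(\M)$. The map $h$ is equivariant for the action $t \cdot b = (t^2b_2, \dots, t^nb_n)$, whose generator we call $\eta$. Thus $h_*\xi = \eta$, and $\eta$ vanishes only at $0$.

For $b \in \A$ put $F_b = h^{-1}(b)$. The spectral curve $\pi : S_b \to \Sigma$ is the curve $\lambda^n + b_2\lambda^{n-2} + \dots + b_n = 0$ in the total space of $K$, where $\lambda$ is the tautological section of $\pi^*K$. It is smooth for $b$ in a dense Zariski open set $\Areg \subset \A \setminus \{0\}$. We need three more facts.

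\begin{itemize}
\item[(F3)] The map $h$ is proper and surjective, with connected fibres \cite{nit,bnr}.
\item[(F4)] Let $b \in \Areg$. Then $F_b \subset \Msm$, the map $h$ is a submersion along $F_b$, and $F_b$ is Lagrangian. It is biholomorphic to an abelian variety $P_b$, the Prym variety, and there is an isogeny $P_b \times Jac(\Sigma) \to Jac(S_b)$. Moreover $\pi_*\OO_{S_b} = \OO \oplus K^{-1} \oplus \dots \oplus K^{1-n}$ \cite{hit2,bnr}.
\item[(F5)] Some $E \in \SUs$ is {\em very stable}, that is, has no non-zero nilpotent Higgs field \cite[Proposition 3.5]{lau}. (The determinant can be prescribed by twisting with a line bundle.)
\end{itemize}

A holomorphic function on $\Msm$ extends to $\M$ by normality, and descends to $\A$ by (F3). So
\begin{equation}\label{equfunctions}
\OO(\Msm) = \OO(\M) = h^*\OO(\A),
\end{equation}
and we use the same letter for a function on $\A$ and its pullback. Applying (\ref{equfunctions}) to $\phi$ and $\phi^{-1}$ shows that each $\phi \in Aut(\M)$ induces $\psi \in Aut(\A)$ with $h \circ \phi = \psi \circ h$.

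Since $F_b$ is Lagrangian for $b \in \Areg$, a tangent vector $v$ to $\Msm$ at $x \in F_b$ satisfies
\begin{equation}\label{equlag}
(i_v\Omega)|_{T_xF_b} = 0 \iff h_*v = 0.
\end{equation}
Taking $v = \xi$, we see that $\theta|_{F_b} \neq 0$.

\section{Vertical flows of the Hitchin system}\label{secflows}

Let $\Omega^1(\A)$ denote the space of holomorphic $1$-forms on $\A$.

\begin{lemma}\label{lemflow}
For $\mu \in \Omega^1(\A)$, the field $X_\mu$ generates a flow $e^{sX_\mu}$ of automorphisms of $\M$ preserving each fibre of $h$. The map $\mu \mapsto e^{X_\mu}$ is a group homomorphism.
\end{lemma}
\begin{proof}
By (\ref{equlag}) and continuity, $h_*X_\mu = 0$. If $u$ is a local holomorphic function on $\M$, then $X_\mu u$ extends over the singular locus by normality. So $X_\mu$ is a derivation of $\OO_{\M}$, and any such derivation on a complex space generates a local flow \cite{kau}. The trajectories stay in the fibres of $h$, which are compact, so the flow is global. For $b \in \Areg$ all these flows are translations of the torus $F_b$. Hence $e^{X_\mu}e^{X_\nu} = e^{X_{\mu+\nu}}$ on a dense set, and so everywhere.
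\end{proof}

\begin{lemma}\label{lemshift}
For each $\mu \in \Omega^1(\A)$ there is exactly one $\nu \in \Omega^1(\A)$ such that $(e^{X_\nu})^*\theta = \theta + h^*\mu$.
\end{lemma}
\begin{proof}
We have $\theta(X_\nu) = \Omega(\xi,X_\nu) = -\nu(\eta)$, so Cartan's formula gives $\mathcal{L}_{X_\nu}\theta = h^*\big(\nu - d(\nu(\eta))\big)$. The flow fixes forms pulled back from $\A$, and therefore
\begin{equation}\label{equshift}
(e^{X_\nu})^*\theta = \theta + h^*\big(\nu - d(\nu(\eta))\big).
\end{equation}
Setting $u = \nu(\eta)$, we see that $\nu - d(\nu(\eta)) = \mu$ holds if and only if
\begin{equation*}
\nu = \mu + du \quad \text{for some } u \in \OO(\A) \text{ with } u - \eta u = \mu(\eta).
\end{equation*}
The operator $u \mapsto u - \eta u$ multiplies a monomial of weight $w$ by $1-w$. This is a non-zero integer, since the coordinates on $\A$ have weights at least $2$. Dividing the Taylor coefficients of an entire function by non-zero integers gives an entire function. So there is exactly one solution $u$.
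\end{proof}

\section{Holomorphic $1$-forms on $\Msm$}\label{secforms}

\subsection{Isomorphic fibres}

We use two classical theorems. By Torelli's theorem, a compact Riemann surface is determined by its principally polarised Jacobian. By de Franchis' theorem, there are only finitely many non-constant holomorphic maps between two given compact Riemann surfaces of genus at least $2$.

\begin{lemma}\label{lemcount}
For $a \in \Areg$, the set $B = \{ b \in \Areg \mid F_b \cong F_a \}$ is a countable union of $\CC^*$-orbits.
\end{lemma}
\begin{proof}
If $b \in B$, then $P_b \cong P_a$ as complex tori, so $Jac(S_b)$ is a quotient of $P_a \times Jac(\Sigma)$ by a finite subgroup. There are countably many such quotients. Each has countably many principal polarisations, since these are integral cohomology classes. By Torelli, the curves $S_b$ with $b \in B$ fall into countably many isomorphism classes. By de Franchis, so do the coverings $S_b \to \Sigma$.

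It remains to show that $b' \in \CC^* \cdot b$ whenever there is an isomorphism $\iota : S_b \to S_{b'}$ over $\Sigma$. By (F4),
\begin{equation*}
H^0(S_b,\pi^*K) = H^0(\Sigma, K \oplus \OO \oplus \dots \oplus K^{2-n}) = \pi^*H^0(\Sigma,K) \oplus \CC\lambda.
\end{equation*}
So $\iota^*\lambda = \pi^*\omega + t\lambda$ for some $\omega \in H^0(\Sigma,K)$ and $t \in \CC$. On either curve the values of $\lambda$ on a fibre of $\pi$ sum to zero, which forces $\omega = 0$. Taking elementary symmetric functions of these values gives $b'_j = t^jb_j$ for all $j$. Finally $t \ne 0$, because $b' \neq 0$.
\end{proof}

\subsection{Classification of holomorphic $1$-forms}

\begin{proposition}\label{propforms}
Every holomorphic $1$-form on $\Msm$ equals $f\theta + h^*\mu$ for some $f \in \OO(\A)$ and $\mu \in \Omega^1(\A)$. Equivalently, every holomorphic vector field on $\Msm$ equals $f\xi + X_\mu$.
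\end{proposition}
\begin{proof}
Write the form as $i_X\Omega$. By (\ref{equfunctions}), $X$ maps $\OO(\A)$ to itself, so $h_*X = Y$ for a holomorphic vector field $Y$ on $\A$.

We first find $f$. Let $b \in \Areg$ and let $b(s)$ be the integral curve of $Y$ with $b(0) = b$. As $F_b$ is compact, the flow of $X$ gives biholomorphisms $F_b \cong F_{b(s)}$ for all $s$ in a small disc. By Lemma \ref{lemcount}, the image of this disc in the weighted projective space $(\A \setminus \{0\})/\CC^*$ is countable. Being connected, it is a point. So $Y$ is proportional to $\eta$ on $\Areg$, and by continuity $Y \wedge \eta = 0$ on $\A$. Hence $Y = f\eta$ with $f$ holomorphic on $\A \setminus \{0\}$, and $f$ extends over $0$ by Hartogs' theorem.

Now $h_*(X - f\xi) = 0$. By (\ref{equlag}), the form $\alpha = i_X\Omega - f\theta$ vanishes on $F_b$ for all $b \in \Areg$. In linear coordinates $z_1, \dots, z_r$ on $\A$ we can therefore write
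\begin{equation*}
\alpha = \sum_{i=1}^r \mu_i \, h^*dz_i \quad \text{on } h^{-1}(\Areg).
\end{equation*}
The functions $\mu_i$ are constant on the compact connected fibres, so they are holomorphic functions on $\Areg$. We must show that they extend to $\A$.

Take a very stable $E$, let $V = T^*_E\SUs \subset \Msm$, and put $q = h|_V : V \to \A$. This is a $\CC^*$-equivariant polynomial map between $r$-dimensional vector spaces with positive weights, and $q^{-1}(0) = \{0\}$. It is therefore proper, hence finite and surjective (cf.\ \cite{ppn}). Over $\Areg$ we have
\begin{equation*}
q^*(\mu_i \, dz_1 \wedge \dots \wedge dz_r) = \pm\, \alpha|_V \wedge q^*(dz_1 \wedge \dots \wedge \widehat{dz_i} \wedge \dots \wedge dz_r).
\end{equation*}
The right hand side is holomorphic on all of $V$, so it is square integrable on the preimage of any compact subset of $\A$. By change of variables, $\mu_i$ is locally square integrable on $\A$. A locally square integrable function which is holomorphic outside a proper analytic subset extends holomorphically \cite[Chapter VIII, Lemma 7.3]{dem}. Thus $\mu = \sum_i \mu_i\,dz_i$ lies in $\Omega^1(\A)$, and $\alpha = h^*\mu$ on $\Msm$ by continuity.
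\end{proof}

\section{Proof of the main theorem}\label{secproof}

We determine first the orbit of $\theta$ and then its stabiliser.

\begin{proposition}\label{proporbit}
If $\phi \in Aut(\M)$, then $\phi^*\theta = c\,\theta + h^*\mu$ for some $c \in \CC^*$ and $\mu \in \Omega^1(\A)$.
\end{proposition}
\begin{proof}
The automorphism $\phi$ preserves $\Msm$. Put $\theta' = \phi^*\theta$ and $\xi' = \phi^*\xi$, and let $\psi$ be the induced automorphism of $\A$. Proposition \ref{propforms} gives $f,k \in \OO(\A)$ and $\mu \in \Omega^1(\A)$ with
\begin{equation*}
\theta' = f\theta + h^*\mu, \qquad \psi^*\eta = h_*\xi' = k\eta.
\end{equation*}

We claim that $k = 1$. The field $k\eta = \psi^*\eta$ is complete, because $\eta$ is. For $b \neq 0$ the map $\CC \to \A$, $t \mapsto t \cdot b$, is proper and carries $k(t \cdot b)\, t\,\partial_t$ to $k\eta$. So $k(t \cdot b)\, t\,\partial_t$ is a complete holomorphic vector field on $\CC$. Automorphisms of $\CC$ are affine, so its coefficient has degree at most one, which gives $k(b) = k(0)$. Thus $k$ is constant. Since $\psi^*\eta$ vanishes at $0$, we have $\psi(0) = 0$, and the linear parts of $k\eta$ and $\eta$ at $0$ are conjugate by $d\psi_0$. The trace of the latter is positive, so $k=1$.

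Now let $v$ be tangent to $F_b$, where $b \in \Areg$. As $h_*(\xi' - \xi) = 0$, (\ref{equlag}) gives $\Omega(\xi',v) = \theta(v)$. Pulling back (\ref{equliouville}) gives $\theta' = i_{\xi'}d\theta'$, and hence
\begin{equation*}
f\,\theta(v) = \theta'(v) = \big( f\Omega + df \wedge \theta + h^*d\mu \big)(\xi',v) = (f + \eta f)\,\theta(v).
\end{equation*}
Since $\theta|_{F_b} \neq 0$, it follows that $\eta f = 0$. All weights on $\A$ are positive, so $f$ is a constant $c$. Finally $c \ne 0$, because $d\theta'$ is non-degenerate and $h^*d\mu$ is not.
\end{proof}

Let $Aut(\M,\theta)$ be the group of automorphisms $\phi$ of $\M$ with $\phi^*\theta = \theta$.

\begin{proposition}\label{propstab}
Every element of $Aut(\M,\theta)$ commutes with the $\CC^*$-action and maps $\SU$ onto itself. The restriction map $Aut(\M,\theta) \to Aut(\SU)$ is injective. For $g \ge 3$ it is bijective, and its inverse is the cotangent lift.
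\end{proposition}
\begin{proof}
Let $\phi \in Aut(\M,\theta)$. By (\ref{equliouville}), $\theta$ determines $\xi$, so $\phi$ commutes with every $m_t$. The set $U = T^*\SUs \cap \phi^{-1}(T^*\SUs)$ is open and dense in $\M$. For $x \in U$, letting $t \to 0$ in $\phi(m_tx) = m_t\phi(x)$ gives
\begin{equation}\label{equcover}
\phi(p(x)) = p(\phi(x)).
\end{equation}
As $p(U)$ is dense in the closed set $\SU$, we get $\phi(\SU) \subseteq \SU$. The same holds for $\phi^{-1}$, so $\phi$ restricts to an automorphism of $\SU$.

Suppose that this restriction is the identity. Then (\ref{equcover}) says that $p \circ \phi = p$ on $U$. So for $x \in U$ the covectors $x$ and $\phi(x)$ lie over the same point, and
\begin{equation*}
x \circ dp_x = \theta_x = (\phi^*\theta)_x = \phi(x) \circ d(p \circ \phi)_x = \phi(x) \circ dp_x.
\end{equation*}
Since $dp_x$ is onto, $\phi(x) = x$. By density $\phi$ is the identity.

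For $g \ge 3$, the cotangent lift of any $\tau \in Aut(\SU)$ extends to an automorphism of $\M$, as explained after Theorem \ref{thmkp}. It preserves $\theta$ and restricts to $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $G$ be the group of automorphisms of $\M$ that multiply $\theta$ by a constant. Since $m_t^*\theta = t\theta$, Proposition \ref{propstab} shows that
\begin{equation*}
G = \CC^* \times Aut(\M,\theta) = \CC^* \times Aut(\SU).
\end{equation*}
Let $\phi \in Aut(\M)$. By Proposition \ref{proporbit} and Lemma \ref{lemshift}, $\phi^*\theta = c\,(e^{X_\nu})^*\theta$ for some $c$ and $\nu$. Then $\phi \circ e^{-X_\nu} \in G$. Hence $Aut(\M) = G \cdot Vert_0(\M)$.

Suppose that $e^{X_\nu} \in G$, say $(e^{X_\nu})^*\theta = c\,\theta$. Restricting (\ref{equshift}) to $F_b$ with $b \in \Areg$ gives $c = 1$, and then $\nu = 0$ by Lemma \ref{lemshift}. So $G \cap Vert_0(\M)$ is trivial.

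Lastly, let $\phi \in G$ satisfy $\phi^*\theta = c\,\theta$ and induce $\psi$ on $\A$. Pulling back $i_{X_\nu}\Omega = h^*\nu$ shows that $\phi^*X_\nu = X_{\nu'}$, where $\nu' = c^{-1}\psi^*\nu$. Thus $\phi^{-1} \circ e^{X_\nu} \circ \phi = e^{X_{\nu'}}$. So $G$ normalises $Vert_0(\M)$, which is therefore normal in $G \cdot Vert_0(\M) = Aut(\M)$.
\end{proof}

\section{Subgroups preserving the symplectic and Liouville forms}\label{secsub}

The same computation gives \cite[Theorem 1.4(1)]{bar}. Let $Ham(\M)$ be the group of flows $e^{X_{du}}$ with $u \in \OO(\A)$.

\begin{corollary}
For $g \ge 3$, the automorphisms of $\M$ preserving $\Omega$ form the group $Aut(\SU) \ltimes Ham(\M)$.
\end{corollary}
\begin{proof}
Let $\phi = m_c \circ \tau \circ e^{X_\nu}$ with $\tau \in Aut(\SU)$. By (\ref{equshift}), $\phi^*\Omega = c\,(\Omega + h^*d\nu)$. As $h^*d\nu$ is degenerate, this equals $\Omega$ exactly when $c = 1$ and $d\nu = 0$. Closed forms on $\A$ are exact.
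\end{proof}

\begin{remark}
Theorem \ref{thmkp} was used only as in \cite{bar}, to know that cotangent lifts extend to $\M$. This can be proved without classifying the automorphisms of $\SU$. For $g \ge 3$, the locus $\SUs$ is the smooth locus of $\SU$ \cite{nr}, the group $Pic(\SUs) = Pic(\SU)$ is infinite cyclic \cite{dn}, and the complement of $T = T^*\SUs$ in $\M$ has codimension at least $2$ \cite[Theorem II.6]{fal}.

Any $\tau \in Aut(\SU)$ is algebraic, since $\SU$ is projective. It preserves $\SUs$ and fixes the ample generator of $Pic(\SU)$. Its cotangent lift $\tilde\tau$ thus acts trivially on $Pic(T) = Pic(\SUs)$. Let $\Lambda$ be an ample line bundle on $\M$. Since $\M$ is normal and is proper over the affine variety $\A$, we have
\begin{equation*}
\M = \operatorname{Proj} \bigoplus_{j \ge 0} H^0(\M,\Lambda^j) = \operatorname{Proj} \bigoplus_{j \ge 0} H^0(T,\Lambda^j),
\end{equation*}
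where sections are algebraic. An isomorphism $\tilde\tau^*(\Lambda|_T) \cong \Lambda|_T$ gives an automorphism of this graded ring, and hence an automorphism of $\M$ extending $\tilde\tau$.
\end{remark}

\end{document}
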